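\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\on}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\az}{\mathsf{a}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\tz}{\mathsf{t}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Hol}{\on{Hol}}
\newcommand{\Per}{\on{Per}}
\newcommand{\Path}{\on{Path}}
\newcommand{\Loop}{\on{Loop}}
\newcommand{\pr}{\on{pr}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\rra}{\rightrightarrows}
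\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Integration of transitive Lie algebroids by prequantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a transitive Lie algebroid is integrable exactly when its monodromy groups are discrete, and of Meinrenken's formula for its source-simply connected integration. The adjoint representation reduces the problem to the prequantization of a single closed 2-form, as in the Cartan--van Est proof of Lie's Third Theorem.
\end{abstract}
\maketitle

\section{Introduction}
One of Cartan's proofs of Lie's Third Theorem, as explained by van Est \cite{est}, regards a Lie algebra as a central extension of its image under the adjoint representation. The image integrates because it consists of matrices. The extension is recorded by a closed 2-form on the resulting group, and it integrates because this form has no periods on spheres. This note applies the same argument to transitive Lie algebroids $A\Ra M$, where the periods need not vanish.

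Almeida and Molino \cite{am} found the first non-integrable Lie algebroids, starting from closed 2-forms whose spherical periods are not discrete. Mackenzie \cite[Chapter 8]{mac} characterized the integrable transitive Lie algebroids by a \v{C}ech class on the universal cover of $M$. Crainic and Fernandes \cite{cf} solved the problem for all Lie algebroids, using a foliation of a Banach manifold of paths. Their obstructions are the \emph{monodromy groups} $\Lambda_m\subseteq\wt H_m$, where $\wt H_m$ is the simply connected group of the isotropy Lie algebra $\h_m$. Meinrenken \cite{mei} gave a more elementary proof in the transitive case. He classified transitive Lie algebroids over $S^2$, and used the classification to build an integration from the group bundle $\sU=\wt H/\Lambda$, the groupoid $\Path(M)$ of thin homotopy classes of paths, and its subgroupoid $\Loop^0(M)$ of contractible loops. Antonini and Giannotta \cite{ag} have recently compared the three obstructions in detail. We shall prove the main theorem of \cite{mei}:
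\medskip

\noindent{\bf Theorem.} {\it A transitive Lie algebroid $A\Ra M$ is integrable if and only if its monodromy groups are discrete. When they are, its source-simply connected integration is}
\[ (\Path(M)\ltimes\sU)/\Loop^0(M)\rra M. \]
\smallskip

The integration is obtained in three steps. Let $\z$ be the center of $\h_m$.
\begin{enumerate}
\item The Lie algebroid $A$ acts on the frame bundle of its isotropy bundle $\h$. Over the universal cover $N$ of an orbit, the action Lie algebroid is of the Almeida--Molino type: it is given by a closed 2-form $\omega\in\Omega^2(N,\z)$. The periods of $\omega$ exponentiate into $\Lambda_m$.
\item If the periods are discrete, $\omega$ is the curvature of a principal bundle $Q\to N$ with abelian structure group.
\item The universal cover of $Q$ is a principal bundle over $M$, with Atiyah algebroid $A$.
\end{enumerate}
All these spaces are finite-dimensional manifolds from the outset, and the last one is simply connected by construction. Once the Lie groupoid exists, parallel transport maps $\Path(M)\ltimes\sU$ onto it, and the formula follows by computing the kernel.

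Besides standard facts on principal bundles and covering spaces, we use the Frobenius theorem, the Poincar\'e lemma and the Hurewicz theorem in degree two. We do not need the local triviality of transitive Lie algebroids or the description of their gauge transformations, on which both \cite{mac} and \cite{mei} rest. Nor do we need the classification over $S^2$, a comparison of obstruction classes, or a separate argument for source-simple connectedness. The extension to regular Lie algebroids sketched in \cite{mei} is not considered here.

Each step has precedents. The closest is the work of Crainic, who extended van Est's argument to abelian extensions of Lie algebroids having an integration with 2-connected source fibers \cite{cra1}. In \cite{cra2} he deduced from the theorem of \cite{cf} a criterion, in terms of periods, for integrating central extensions by $\R$. Here the deduction goes in the opposite direction. The orbit in (a) is a source fiber of Mackenzie's groupoid of inner automorphisms \cite[Chapter 8]{mac}, and the relation between monodromy and center-valued curvature is from \cite[Section 3]{cf}. Step (b) is the theorem of Weil \cite{weil} and Kostant \cite{kos}, which we prove using a differential character in the sense of Cheeger--Simons \cite{cs}. Step (c) is Cartan's graph method. It is a transitive version of the criterion for integrability by complete actions, due to Crainic--Fernandes \cite{cf2} for Poisson manifolds and to \'Alvarez \cite{alv} in general; the diagonal action that we use appears in \cite{alv}. Our contribution is to observe that these steps apply to every transitive Lie algebroid, and together prove the whole theorem. All three are proved below.

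\section{Reminders on principal bundles and actions}\label{sec:basics}
Throughout, $A\Ra M$ is a transitive Lie algebroid over a connected manifold, with anchor $\az$ and isotropy bundle $\h=\ker(\az)$. Simply connected spaces are understood to be connected, and $\sI=[0,1]$. As in \cite{cf}, we define brackets by right-invariant vector fields, and let structure groups act on the right. Inversion converts this into the convention of \cite{mei}. See \cite{mac} for background.

\subsection{Principal bundles}
A principal $K$-bundle $P\to M$ has an \emph{Atiyah algebroid} $A(P)=TP/K$, whose sections are the invariant vector fields on $P$. Such a vector field is complete if its projection to $M$ is. The Atiyah algebroid is integrated by the \emph{gauge groupoid} $(P\times P)/K$, whose source fibers are diffeomorphic to $P$. Conversely, let $G\rra M$ integrate $A$, with source $\sz$, target $\tz$ and isotropy groups $H_m$. Then $\tz\colon\sz^{-1}(m)\to M$ is a principal $H_m$-bundle with Atiyah algebroid $A$.

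A \emph{splitting} of $A$ is a bundle map $TM\to A$ right inverse to $\az$; it is \emph{flat} if it preserves brackets. The (flat) splittings of $A(P)$ are the (flat) principal connections on $P$. A Lie algebroid morphism $TS\to A$ with base map $f\colon S\to M$ amounts to a flat splitting of the pullback Lie algebroid $f^!A=TS\times_{TM}A$. Now $f^!A(P)=A(f^*P)$, and a flat principal bundle over a square has parallel sections. Hence the morphisms $T\sI^2\to A(P)$ are exactly the maps
\begin{equation}\label{eq:flat}
\varpi\circ Tg,\qquad g\in C^\infty(\sI^2,P),
\end{equation}
where $\varpi\colon TP\to A(P)$ is the quotient map. The morphism determines $g$ up to right translation by an element of $K$.

\subsection{Actions}\label{subsec:actions}
An \emph{action} of $A$ along a map $\pi\colon N\to M$ is a Lie algebra homomorphism $\Gamma(A)\to\mathfrak X(N)$, $\sigma\mapsto\sigma_N$, which is $C^\infty(M)$-linear and such that $\sigma_N$ is $\pi$-related to $\az(\sigma)$. It makes the vector bundle $\pi^*A$ into the \emph{action Lie algebroid}, with $[\pi^*\sigma,\pi^*\sigma']=\pi^*[\sigma,\sigma']$ and anchor $\pi^*\sigma\mapsto\sigma_N$. The projection $\pi^*A\to A$ is a morphism.

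The action is \emph{complete} if $\sigma_N$ is complete whenever $\sigma$ has compact support. We call it \emph{simple} if the anchor $\pi^*A\to TN$ is an isomorphism. Actions lift to covering spaces of $N$, and the lift inherits both properties. Since $A$ is transitive and $M$ is connected, compositions of flows of the $\az(\sigma)$, with $\sigma$ of compact support, take any point of $M$ to any other. In particular, for a complete action on a non-empty manifold, $\pi$ is a surjective submersion.

\section{The monodromy groups}
Let $(s,t)$ be the coordinates on $\sI^2$, and let $\sqcup$ be the union of the three sides $s=0$, $t=1$ and $s=1$. By a \emph{null-homotopy} at $m\in M$ we mean a morphism $\phi\colon T\sI^2\to A$ whose base map takes $\partial\sI^2$ to $m$, and which vanishes on vectors tangent to these three sides. On the fourth side, $\phi$ gives a path $\xi(s)=\phi(\partial_s|_{(s,0)})$ in $\h_m$. Let $k\colon\sI\to\wt H_m$ be the solution of
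\[ \dot k\,k^{-1}=\xi,\qquad k(0)=e, \]
and put $c(\phi)=k(1)$.

\begin{definition}[{\cite[Section 3]{cf}}]
The \emph{monodromy group} $\Lambda_m\subseteq\wt H_m$ is the set of all $c(\phi)$, where $\phi$ is a null-homotopy at $m$.
\end{definition}

We assume nothing about this set, not even that it is a group.

\begin{remark}
The clutching definition in \cite{mei} gives the same set; see also \cite{ag}. That definition starts from a map $f\colon\sI^2\to M$ equal to $m$ near $\partial\sI^2$. One takes trivializations $\psi_\pm\colon f^!A\to T\sI^2\times\h_m$, where $\psi_+$ is the tautological one near $\sqcup$, and $\psi_-$ is the tautological one near the sides $s=0$, $t=0$, $s=1$. Writing
\[ \psi_-\psi_+^{-1}(v+\eta)=v+d\kappa(v)\kappa^{-1}+\on{Ad}_\kappa\eta \]
with $\kappa\colon\sI^2\to\wt H_m$, one assigns to $f$ the element $\kappa(1,0)\kappa(0,0)^{-1}$. This is $c(\phi)$ for the null-homotopy $\phi=\psi_+^{-1}|_{T\sI^2}$, since $\xi=(\partial_s\kappa)\kappa^{-1}$ along $t=0$. Conversely, given any null-homotopy $\phi$, reparametrize both coordinates so that they are stationary near $0$ and $1$. This does not change $c(\phi)$. The flat connection $[\phi(X),\cdot]$ then trivializes $f^*\h$, and so extends $\phi$ to a trivialization $\psi_+^{-1}$.
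\end{remark}

The necessity of the condition in the theorem is the following standard observation.

\begin{proposition}\label{prop:necessary}
Let $G$ integrate $A$, and identify $\pi_1(H_m)$ with the kernel of $\wt H_m\to H_m$. Then
\[ \Lambda_m=\ker\big(\pi_1(H_m)\to\pi_1(\sz^{-1}(m))\big). \]
In particular, $\Lambda_m$ is a discrete central subgroup of $\wt H_m$.
\end{proposition}
\begin{proof}
By \eqref{eq:flat}, the null-homotopies at $m$ are the maps $\phi=\varpi\circ Tg$, where $g\colon\sI^2\to\sz^{-1}(m)$ equals the unit $1_m$ on $\sqcup$, and $\ell=g(\cdot,0)$ lies in $H_m$. Such a map $g$ is a contraction in $\sz^{-1}(m)$ of a based loop $\ell$ in $H_m$. Since $\xi=\dot\ell\,\ell^{-1}$, the path $k$ is the lift of $\ell$ to $\wt H_m$, and $c(\phi)$ is the class of $\ell$.
\end{proof}

\section{Reduction to a closed 2-form}
Fix $m\in M$, put $\kk=\h_m$, and let $\z$ be the center of $\kk$. A closed 2-form $\omega\in\Omega^2(N,\z)$ defines a transitive Lie algebroid $A_\omega=TN\times\z$, with bracket
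\begin{equation}\label{eq:bracket}
[X+\eta,Y+\zeta]=[X,Y]+X(\zeta)-Y(\eta)+\omega(X,Y)
\end{equation}
for $X,Y\in\mathfrak X(N)$ and $\eta,\zeta\in C^\infty(N,\z)$.

\begin{proposition}\label{prop:reduction}
There are a simply connected manifold $N$, a complete action of $A$ along a map $\pi\colon N\to M$, a closed form $\omega\in\Omega^2(N,\z)$, and an isomorphism of Lie algebroids
\[ A_\omega\cong\pi^*A \]
which restricts to the inclusion $\z\subseteq A_m$ at some point $n\in\pi^{-1}(m)$.
\end{proposition}
\begin{proof}
{\bf The action.} Let $F\to M$ be the frame bundle of the vector bundle $\h$. Its fiber at $x$ consists of all linear isomorphisms $p\colon\kk\to\h_x$. A section $\xi$ of $\h$ defines a function $\hat\xi\colon F\to\kk$, by $\hat\xi(p)=p^{-1}\xi(x)$. For $\sigma\in\Gamma(A)$, the Leibniz rule says that $[\sigma,\cdot]$ is an infinitesimal automorphism of the vector bundle $\h$. That is, there is a unique invariant vector field $\sigma_F$ on $F$, lifting $\az(\sigma)$, such that
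\begin{equation}\label{eq:action}
\sigma_F(\hat\xi)=\widehat{[\sigma,\xi]},\qquad \xi\in\Gamma(\h).
\end{equation}
The map $\sigma\mapsto\sigma_F$ is $C^\infty(M)$-linear since $\az(\xi)=0$, and preserves brackets by the Jacobi identity. So it is an action, and it is complete because the $\sigma_F$ are invariant.
\medskip

{\bf The orbit.} Since $[\sigma,\cdot]$ is a derivation of the bracket on $\Gamma(\h)$, its flow on $\h$ is by Lie algebra isomorphisms between the fibers. Hence all $\h_x$ are isomorphic to $\kk$. By \eqref{eq:action}, $\sigma_F$ vanishes at $p\in F_x$ if and only if $\sigma(x)$ lies in the center of $\h_x$. The $\sigma_F$ therefore span an involutive distribution of constant rank. Let $L$ be its leaf through $\on{id}_\kk\in F_m$. Every $p\in L$ is reached from $\on{id}_\kk$ by flows of the $\sigma_F$, and so is an isomorphism of Lie algebras. Let $(N,n)$ be the universal cover of $(L,\on{id}_\kk)$. The action restricts to $L$ and lifts to a complete action on $N$, for which $B=\pi^*A$ is transitive.
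\medskip

{\bf The 2-form.} The frames $p$ identify $\pi^*\h$ with $N\times\kk$. This identifies $\pi^*\xi$ with $\hat\xi$, and the kernel of the anchor $\az_B$ with $N\times\z$. By \eqref{eq:action}, the identity
\[ [\pi^*\sigma,\eta]=\sigma_N(\eta) \]
holds for $\eta=\hat\xi$. By the Leibniz rule, it holds for all $\eta\in C^\infty(N,\kk)$. If $\eta$ takes values in $\z$, then $\az_B(\eta)=0$, so that $[b,\eta]$ is $C^\infty(N)$-linear in $b\in\Gamma(B)$. Thus
\[ [b,\eta]=\az_B(b)(\eta),\qquad b\in\Gamma(B),\ \eta\in C^\infty(N,\z). \]
Choose a splitting $i\colon TN\to B$, and put $\omega(X,Y)=[iX,iY]-i[X,Y]$. Under $X+\eta\mapsto iX+\eta$ the bracket of $B$ becomes \eqref{eq:bracket}, and its Jacobi identity gives $d\omega=0$.
\end{proof}

Let $\Per(\omega)\subseteq\z$ be the group of \emph{periods}, that is, the image of the homomorphism $\pi_2(N,n)\to\z$ given by integration of $\omega$.

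\begin{lemma}\label{lem:periods}
We have $\exp(\Per(\omega))\subseteq\Lambda_m$.
\end{lemma}
\begin{proof}
Let $g\colon\sI^2\to N$ be smooth, with $g(\partial\sI^2)=\{n\}$. Write $g^*\omega=w\,ds\wedge dt$, and put
\[ \eta(s,t)=-\int_t^1w(s,t')\,dt'. \]
In $g^!A_\omega=A_{g^*\omega}$ we have $[\partial_s+\eta,\partial_t]=-\partial_t\eta+w=0$. So the splitting $\partial_s\mapsto\partial_s+\eta$, $\partial_t\mapsto\partial_t$ is flat, and defines a morphism
\[ \phi\colon T\sI^2\to A_\omega\cong\pi^*A\to A. \]
This is a null-homotopy, since $g$ is constant on $\partial\sI^2$ and $\eta(s,1)=0$. The path $\xi(s)=\eta(s,0)$ lies in $\z$, and hence
\[ c(\phi)=\exp\int_0^1\eta(s,0)\,ds=\exp\Big(-\int_{\sI^2}g^*\omega\Big). \]
As $\Per(\omega)=-\Per(\omega)$, the lemma follows.
\end{proof}

\section{Construction of the integration}
\subsection{Prequantization}
We first integrate $A_\omega$.

\begin{lemma}[Weil, Kostant]\label{lem:weil}
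If $\Per(\omega)$ is discrete, then $A_\omega$ is the Atiyah algebroid of a principal bundle $Q\to N$ with structure group $C=\z/\Per(\omega)$.
\end{lemma}
\begin{proof}
We use smooth singular chains with integer coefficients, and read integrals modulo $\Per(\omega)$. Since $N$ is simply connected, the Hurewicz theorem shows that $\omega$ integrates to zero over every 2-cycle. Hence $\chi(\partial\Sigma)=\int_\Sigma\omega$ defines a homomorphism from 1-boundaries to $C$. As $C$ is divisible, $\chi$ extends to all 1-chains.

Cover $N$ by coordinate balls $O_i$, and write $\omega=d\alpha_i$ on $O_i$. By Stokes' theorem, $\chi-\int\alpha_i$ vanishes on the 1-cycles of $O_i$. So there is a function $f_i\colon O_i\to C$, not necessarily continuous, such that
\[ \chi(\gamma)-\int_\gamma\alpha_i=f_i(\gamma(1))-f_i(\gamma(0)) \]
for all paths $\gamma$ in $O_i$. The differences $g_{ij}=f_i-f_j$ form a cocycle. The increment of $g_{ij}$ along a path $\gamma$ in $O_i\cap O_j$ is $\int_\gamma(\alpha_j-\alpha_i)$. Therefore $g_{ij}$ is smooth, with $dg_{ij}=\alpha_j-\alpha_i$.

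Let $Q$ be obtained by gluing the $O_i\times C$, with fiber coordinates related by $u_i=u_j+g_{ij}$. The forms $du_i+\alpha_i$ agree on overlaps, and define a connection form $\theta$ with curvature $\omega$. For invariant vector fields $V,W$ lifting $X,Y$, we have
\[ \theta([V,W])=X(\theta(W))-Y(\theta(V))-\omega(X,Y). \]
Thus $V\mapsto X-\theta(V)$ is an isomorphism $A(Q)\to A_\omega$.
\end{proof}

\subsection{From actions to principal bundles}
The structure group for $A$ will be found as the symmetry group of an action.

\begin{proposition}\label{prop:principal}
Suppose $A$ has a complete simple action along $\pi\colon P\to M$, where $P$ is simply connected. Then $\pi$ is a principal bundle, and $\sigma\mapsto\sigma_P$ is an isomorphism $A\cong A(P)$.
\end{proposition}
\begin{proof}
By Section \ref{subsec:actions}, $\pi$ is a surjective submersion, so $P\times_MP$ is a manifold. On it, the vector fields $(\sigma_P,\sigma_P)$ span an involutive distribution. Since the action is simple, both projections $\pr_1,\pr_2$ restrict to local diffeomorphisms from the leaves to $P$.

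This foliation is a product locally over $P$. Indeed, given $p\in\pi^{-1}(x)$, choose a space $V$ of compactly supported sections of $A$ which evaluation maps isomorphically onto $A_x$. Let $\Phi_\sigma$ be the time one flow of $\sigma_P$. Then $\sigma\mapsto\Phi_\sigma(p)$ is a diffeomorphism from a ball $V_0\subseteq V$ around $0$ onto a neighborhood $O$ of $p$. The map
\[ V_0\times\pi^{-1}(x)\to\pr_1^{-1}(O),\qquad(\sigma,q)\mapsto(\Phi_\sigma(p),\Phi_\sigma(q)) \]
is a diffeomorphism, as one inverts it using $\Phi_{-\sigma}$, and it takes each $V_0\times\{q\}$ into a leaf. So $\pr_1$ is a flat fiber bundle. Since $P$ is simply connected, the leaves trivialize it globally. The same holds for $\pr_2$.

It follows that each leaf is the graph of a diffeomorphism of $P$ preserving $\pi$ and all $\sigma_P$. Conversely, the graph of such a diffeomorphism is a connected integral manifold, so it lies in a leaf, and hence equals that leaf. These diffeomorphisms form a group $K$, which we write as acting on the right. As there is exactly one leaf through each $(p,q)$, the group $K$ acts freely and transitively on each fiber of $\pi$.

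Choose $p_0\in\pi^{-1}(m)$, and make $K$ a manifold by the bijection $K\to\pi^{-1}(m)$, $k\mapsto p_0k$. The global trivialization of $\pr_1$ is then the diffeomorphism
\[ P\times K\to P\times_MP,\qquad(p,k)\mapsto(p,pk). \]
Its restriction over $m$ is the diffeomorphism $(k',k)\mapsto(k',k'k)$ of $K\times K$. Therefore $K$ is a Lie group, and $P$ is a principal $K$-bundle. The $\sigma_P$ are $K$-invariant, so they define a morphism $A\to TP/K$. It is an isomorphism because the action is simple.
\end{proof}

\begin{theorem}\label{th:criterion}
Let $A\Ra M$ be a transitive Lie algebroid, $m\in M$, and $\omega$ as in Proposition \ref{prop:reduction}. The following are equivalent:
\begin{enumerate}
\item $A$ is integrable;
\item $\Lambda_m$ is discrete;
\item $\Per(\omega)$ is discrete;
\item $A$ has a source-simply connected integration.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (d) implies (a), and (a) implies (b) by Proposition \ref{prop:necessary}. Since $\exp$ is continuous and injective near $0$, Lemma \ref{lem:periods} shows that (b) implies (c).

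Assume (c). By Lemma \ref{lem:weil}, $\pi^*A\cong A(Q)$, where $Q$ is connected since $N$ and $C$ are. For $\sigma\in\Gamma(A)$, let $\sigma_Q$ be the invariant vector field corresponding to $\pi^*\sigma$. This is a simple action of $A$ on $Q$, because $TQ\to A(Q)$ is a fiberwise isomorphism. It is complete, because $\sigma_Q$ is an invariant lift of $\sigma_N$. Lift it to the universal cover $P$ of $Q$. By Proposition \ref{prop:principal}, $A\cong A(P)$, and the gauge groupoid of $P$ gives (d).
\end{proof}

\subsection{Holonomies}
It remains to derive the formula for the integration. Suppose that the monodromy groups are discrete. By Theorem \ref{th:criterion} and Proposition \ref{prop:necessary} they are central subgroups, so that we have Lie groups $\sU_x=\wt H_x/\Lambda_x$ for $x\in M$. Fix a splitting $j\colon TM\to A$. We recall the constructions of \cite{mei}; that they are well-defined will come out of the proof below.

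Paths are smooth and stationary near their end points. Homotopies fix the end points, and are stationary in the transverse direction near each side of $\sI^2$. A homotopy is \emph{thin} if its rank is at most one everywhere. The thin homotopy classes form a groupoid $\Path(M)$ under concatenation (cf.~\cite{cp}), and $\Loop^0(M)$ consists of the classes of contractible loops.

For a path $\gamma$ from $x$ to $y$, parallel transport for the connection $\nabla_X=[j(X),\cdot]$ on $\h$ integrates to an isomorphism $\gamma_*\colon\sU_x\to\sU_y$. The groupoid $\Path(M)\ltimes\sU$ consists of the pairs $(\gamma,u)$ with $u\in\sU_{\gamma(0)}$, multiplied by
\begin{equation}\label{eq:product}
(\gamma',u')(\gamma,u)=\big(\gamma'*\gamma,\ (\gamma_*^{-1}u')\,u\big).
\end{equation}

For a contractible loop $\lambda$ at $x$, choose a homotopy $h$ from $h(\cdot,0)=\lambda$ to the constant loop. Choose a trivialization $\psi\colon h^!A\to T\sI^2\times\h_x$ which is the tautological one near $\sqcup$, where $h=x$. Through $\psi$, the splitting $j$ becomes a connection on the principal bundle $\sI^2\times\sU_x$. Its parallel transport along the side $t=0$ takes $e$ to an element $\Hol(\lambda)\in\sU_x$. One embeds $\Loop^0(M)$ in the semi-direct product by
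\begin{equation}\label{eq:embedding}
\lambda\mapsto(\lambda,\Hol(\lambda)^{-1}).
\end{equation}
Finally, the charts of the quotient are the maps
\begin{equation}\label{eq:charts}
(y,x,u)\mapsto[(\gamma_{y,x},u)],\qquad(y,x)\in O,\ u\in\sU_x,
\end{equation}
where $O\subseteq M\times M$ is open and $\gamma_{y,x}$ is a smooth family of paths from $x$ to $y$.

\begin{theorem}\label{th:formula}
If the monodromy groups are discrete, then
\[ (\Path(M)\ltimes\sU)/\Loop^0(M)\rra M \]
is a Lie groupoid, isomorphic to every source-simply connected integration of $A$.
\end{theorem}
\begin{proof}
Let $G$ be such an integration; one exists by Theorem \ref{th:criterion}. Proposition \ref{prop:necessary} gives $\Lambda_x=\pi_1(H_x)$, so $\sU_x$ is the identity component of $H_x$. Conjugation by a local section of $\sz^{-1}(m)\to M$ trivializes $\h$, $\wt H$ and $H$ simultaneously. Hence $\sU$ is an open Lie group subbundle of the isotropy bundle $H$ of $G$.
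\medskip

{\bf Parallel transport.} The splitting $j$ is a principal connection on each source fiber. For a path $\gamma$ starting at $x$, let $\tau(\gamma)\in G$ be the end point of its horizontal lift starting at $1_x$. This depends only on the thin homotopy class, since the pullback of the connection under a thin homotopy has zero curvature. By right-invariance, $\tau(\gamma'*\gamma)=\tau(\gamma')\tau(\gamma)$.

Now $\h$ is the adjoint bundle of $\sz^{-1}(x)$, and $\nabla$ is the induced connection, so its parallel transport is $\on{Ad}_{\tau(\gamma)}$. Thus $\gamma_*$ is well-defined, and is conjugation by $\tau(\gamma)$. By \eqref{eq:product},
\[ \Psi\colon\Path(M)\ltimes\sU\to G,\qquad(\gamma,u)\mapsto\tau(\gamma)\,u \]
is a morphism of groupoids over $M$.
\medskip

{\bf Surjectivity.} Given $g\in\sz^{-1}(x)$, join $1_x$ to $g$ by a path in $\sz^{-1}(x)$, and let $\gamma$ be its projection to $M$. The chosen path differs from the horizontal lift of $\gamma$ by a path in $H_x$ starting at the unit. Hence $g\in\tau(\gamma)\sU_x$.
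\medskip

{\bf The kernel.} The kernel consists of the pairs $(\lambda,\tau(\lambda)^{-1})$, where $\lambda$ is a loop, at $x$ say, with $\tau(\lambda)\in\sU_x$. The horizontal lift of such a loop can be closed up by a path in the fiber $H_x$. Since $\sz^{-1}(x)$ is simply connected, $\lambda$ is contractible.

Conversely, let $h$ be a homotopy from a loop $\lambda$ to the constant loop at $x$. It has a lift $\tilde h\colon\sI^2\to\sz^{-1}(x)$ equal to $1_x$ near $\sqcup$: lift the paths $h(s,\cdot)$ horizontally, starting from $1_x$ at $t=1$. Any lift equal to $1_x$ near $\sqcup$ identifies $h^*\sz^{-1}(x)$ with $\sI^2\times H_x$, and so gives a trivialization $\psi$ as in the definition of $\Hol$.

Every such $\psi$ arises in this way. Indeed, by \eqref{eq:flat} its flat splitting $\phi=\psi^{-1}|_{T\sI^2}$ comes from such a lift. Moreover $\psi$ is determined by $\phi$ and its value at one point, since $\psi^{-1}$ takes constants in $\h_x$ to sections that are parallel for $[\phi(X),\cdot]$.

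The connection defining $\Hol(\lambda)$ is therefore the pullback of the connection on $\sz^{-1}(x)$, restricted to $\sI^2\times\sU_x$. As $\tilde h(0,0)=\tilde h(1,0)=1_x$, we obtain
\[ \tau(\lambda)=\Hol(\lambda)\in\sU_x \]
for all choices of $h$ and $\psi$. So $\Hol$ is well-defined, and the image of \eqref{eq:embedding} is the kernel of $\Psi$. In particular it is a normal subgroupoid, and $\Psi$ identifies the quotient with $G$.
\medskip

{\bf Charts.} Under this identification, \eqref{eq:charts} becomes $(y,x,u)\mapsto\tau(\gamma_{y,x})u$. This is an open embedding into $G$, since $(y,x)\mapsto\tau(\gamma_{y,x})$ is a smooth local section of $(\tz,\sz)\colon G\to M\times M$, and $\sU$ is open in $H$.
\end{proof}

Theorems \ref{th:criterion} and \ref{th:formula} together prove the theorem of the introduction.

\begin{remarks}
\begin{enumerate}
\item If $A=TM\times\R$ is the Almeida--Molino Lie algebroid of a closed 2-form on $M$, then $N$ is the universal cover of $M$, and one may take $\omega$ to be the pullback of that form. Condition (c) of Theorem \ref{th:criterion} says that their obstruction, applied on $N$, accounts for all non-integrable transitive Lie algebroids.
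\item Lie's Third Theorem was used only to have the groups $\wt H_m$ which occur in the statement. It plays no role in the implication from (c) to (d). For $M$ a point, $N$ is the universal cover of the adjoint group of $\kk$. Then $\Per(\omega)=0$, since Lie groups have trivial $\pi_2$, and one recovers the argument of Cartan and van Est.
\end{enumerate}
\end{remarks}

\end{document}
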